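# Negative transmission times of atoms on a Bose–Einstein condensate: optimal bound and perfect transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom of energy $E$ is sent towards a repulsive one-dimensional condensate of identical atoms, bound in an arbitrary well of finite range. Within Bogoliubov theory we prove that the transmission time obeys $\tau\ge-\hbar/E$, and that the constant is optimal. This is twice the advance allowed to a single particle. All wells have the same low-energy transmission amplitude when they are filled to the continuum edge. We find it in closed form, and its transmission time is negative. With walls around the well, we obtain a negative time at a transmission probability of exactly one, which we show to be impossible for a distinguishable atom and in the Hartree–Fock approximation.

## I. Introduction

This paper determines how early an atom can emerge from a condensate of identical atoms. Transmission mediated by a condensate was proposed for helium [1] and later for dilute gases [2]. Poulsen and Mølmer [3] solved the Bogoliubov equations numerically for one particular well of half-width $a$. They found that the transmission time $\tau=\Delta t+2a/v_g$, with $\Delta t$ the time delay and $v_g$ the incident velocity, can be negative at low energy. They left open whether this is a many-body effect, as suggested by Chiao [4], or a single-particle effect of the kind known from tunneling [5]. Later work includes a Levinson theorem [6], Fano resonances on a condensate with interactions on one lattice site [7], and phase shifts of phonons in extended condensates [8, 9]. We know of no general bound on $\tau$ for a condensate.

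The natural benchmark is Wigner's causality bound [10]. For one particle and a potential confined to $[-a,a]$, it reads [11, 12]

$$
\tau\ \ge\ -|R|\,\frac{\hbar}{2E}, \tag{1}
$$

where $R$ is the reflection amplitude. Ordinary wells do give negative times [12], so the sign of $\tau$ alone says nothing about the mechanism. However, the advance cannot exceed $\hbar/2E$, and it disappears when the transmission amplitude $T$ has modulus one.

We show that a condensate overcomes both restrictions. Let $\mu<0$ be its chemical potential.

1. For every well, filling and energy,
$$
\tau\ \ge\ -\frac{\hbar}{2E}\left(|R|+\frac{2\sqrt{E|\mu|}}{E+|\mu|}\right)\ \ge\ -\frac{\hbar}{E}, \tag{2}
$$
and the infimum of $E\tau/\hbar$ is exactly $-1$.
2. In every well, as $\mu\to0$ at any fixed ratio $E/|\mu|$, the quantity $E\tau/\hbar$ tends to a negative limit that does not depend on the well. At $E=|\mu|$ the limit is $-1+1/(4\sqrt3)\approx-0.86$, with $|T|^2=1/4$.
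3. Every sufficiently deep symmetric well with sufficiently high walls has a filling and an energy at which $|T|=1$ and $\tau<0$. As the walls grow, $E\tau/\hbar\to-1/\sqrt8$.

Sec. II sets up the equations. In Sec. III we solve them exactly outside the well and derive the limiting transmission amplitudes. In Sec. IV we obtain an exact identity for the delay, establish the three results, and compare with single-particle scattering. Sec. V discusses their scope.

## II. The Bogoliubov approach

We set $\hbar=2m=1$. The potential $V$ is real and bounded, vanishes outside $I=[-a,a]$, and has a lowest level $\epsilon_0<0$. It need not be symmetric. We label the condensate by its chemical potential $\mu=-\kappa^2\in(\epsilon_0,0)$. With coupling $g>0$ and density $n_0$, the function $\phi=\sqrt{gn_0/2}$ solves the Gross–Pitaevskii equation

$$
-\phi''+(V+\kappa^2+2\phi^2)\phi=0 . \tag{3}
$$

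The ground state is the positive decaying solution. As usual, it is obtained by minimizing the energy at fixed $\mu$, and it is unique because the energy is strictly convex in $\phi^2$.

Positivity of $\phi$ gives the factorization

$$
-\partial_x^2+V+\kappa^2+2\phi^2=A^\dagger A,\qquad A=\partial_x-\phi'/\phi .
$$

We shall need three estimates,

$$
2\phi^2\le\sup(-V),\qquad 2\max\phi^2\ge\mu-\epsilon,\qquad |\phi'|\le\Lambda\phi . \tag{4}
$$

Here $\epsilon$ is the expectation value of $-\partial_x^2+V$ in any normalized trial state, and $\Lambda^2=\sup(V+\kappa^2+2\phi^2)$. The first estimate holds because $\phi$ decays and would be convex wherever it exceeded the bound. The second is $A^\dagger A\ge0$ applied to the trial state. For the third, $(\phi'/\phi)'\le\Lambda^2-(\phi'/\phi)^2$, so $\phi'/\phi$ would diverge at a finite point if its modulus ever exceeded $\Lambda$.

Let $u$ and $v$ be the particle and hole amplitudes of an excitation of energy $\omega=E-\mu$, with the sign convention of Ref. [3]. For $f=u+v$ and $h=u-v$ the Bogoliubov–de Gennes equations are

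$$
A^\dagger Af=\omega h,\qquad (A^\dagger A+4\phi^2)h=\omega f . \tag{5}
$$

They imply, also for complex $\omega$,

$$
(\bar fAf)'=|Af|^2-\omega\bar fh,\qquad
(\bar hAh)'=|Ah|^2+4\phi^2|h|^2-\omega\bar hf . \tag{6}
$$

The norm density is $\operatorname{Re}\bar fh=|u|^2-|v|^2$. Wigner's proof of Eq. (1) rests on a positive norm density, and so it does not apply here.

## III. Results

Unless otherwise stated, lengths are now measured in units of $1/\kappa$. Then $\mu=-1$, the squared wavenumber $k^2$ equals $E/|\mu|$, and we define

$$
\omega=1+k^2,\qquad q=\sqrt{k^2+2},\qquad B=\frac{k+i}{k-i}.
$$

### A. Phase shifts

The condensate extends beyond the well, and we treat its tails exactly. On either side let $\xi=|x|-a\ge0$. In the tails and at the edges $\xi=0$, primes and $A$ refer to the outward coordinate $\xi$. A subscript $\pm$ labels the side and is dropped when only one side is involved.

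For $V=0$, Eq. (3) integrates to $\phi'^2=\phi^2+\phi^4$, so that $\phi=1/\sinh(\xi+\xi_\pm)$ with $\xi_\pm>0$ [13]. Thus

$$
A=\partial_\xi+c,\qquad c=\coth(\xi+\xi_\pm),\qquad c^2-1=-c'=\phi^2 .
$$

We denote the edge values of $\phi$ and $c$ by $\sigma$ and $b=\sqrt{1+\sigma^2}$.

The modes in the tail are Kaup's soliton modes [14] with $\tanh$ replaced by $\coth$. Take functions with $p''=-k^2p$ and $\tilde p''=q^2\tilde p$, and put

$$
P=p+\tilde p,\qquad M=p-\tilde p,\qquad \chi=M'-cM .
$$

Then

$$
f=\omega M-2P+2cP',\qquad h=\omega P+2c\chi \tag{7}
$$

solve Eq. (5). To check this, use $P''=P-\omega M$ and $M''=M-\omega P$. They give $A\chi=-\omega P$, $A^\dagger\chi=h$, and

$$
Af=\omega\chi,\qquad
Ah=\omega(P'-cP)-2\phi^2\chi=\omega\Big(P'-\frac Pc\Big)-\frac{\phi^2h}{c}. \tag{8}
$$

The first of Eqs. (5) is then immediate. The second follows from $A^\dagger(P'-cP)=\omega M+2c(P'-cP)$ and $A^\dagger(\phi^2\chi)=\phi^2(h+2c\chi)$.

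The four choices $p=e^{\pm ik\xi}$ and $\tilde p=e^{\pm q\xi}$ give independent solutions. Discarding the growing one leaves

$$
p=\frac{\alpha\,e^{-ik\xi}}{(k-i)^2}+\frac{\beta\,e^{ik\xi}}{(k+i)^2},\qquad \tilde p=we^{-q\xi}. \tag{9}
$$

With $c$ replaced by its asymptotic value 1, Eq. (7) reduces to the free waves

$$
u=\alpha e^{-ik\xi}+\beta e^{ik\xi},\qquad v=-(q+1)^2we^{-q\xi}. \tag{10}
$$

Hence $\alpha$ is the incoming and $\beta$ the outgoing amplitude. We also write $y=p(0)$ and $z=p'(0)$.

Matching across the well gives four linear equations for $\beta_\pm$ and $w_\pm$ in terms of $\alpha_\pm$, with coefficients analytic in $k$. Their determinant has no zero in the open first quadrant. Indeed, a zero would give a decaying solution, for which Eq. (6) yields

$$
\omega^2\Big|\int\bar fh\Big|^2=\|Af\|^2\big(\|Ah\|^2+4\|\phi h\|^2\big)>0,
$$

and $\omega$ would be real. The matching therefore defines a meromorphic matrix $S$ by

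$$
\begin{pmatrix}\beta_-\\ \beta_+\end{pmatrix}=S\begin{pmatrix}\alpha_-\\ \alpha_+\end{pmatrix},\qquad
S=\begin{pmatrix}r_-&t\\ t&r_+\end{pmatrix}.
$$

For $k>0$, conservation of the Wronskian makes $S$ symmetric and unitary. In particular $S$ has no pole there, and inequalities proved away from real zeros of the determinant extend to those zeros by continuity.

Phases are referred to the edges, so $t=Te^{2ika}$ and $|r_\pm|=|R|$. For even $V$ the eigenvalues are $S_{e,o}=r\pm t=\pm e^{2i(ka-\delta_{e,o})}$, where $\delta_{e,o}$ are the phase shifts of Ref. [3].

### B. Narrow well limit

Consider a sequence of wells, each in its own units $\kappa=1$, and define

$$
\ell=\int_I\phi^{-2}\,dx,\qquad \Gamma=\int_I\phi^4\,dx .
$$

We determine the limit of $S$ in two cases:

- **(i)** $a\to0$, $\ \sigma_\pm\to\infty$, and $\ell\to\lambda\in[0,\infty)$.
- **(ii)** $\sigma_+=\sigma_-=\sigma\to0$, $\ a/\sigma^2\to0$, and $\sigma^2(\ell+1/\Gamma)\to0$.

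Put $\nu=1$ in case (i) and $\nu=\sigma$ in case (ii). In both cases $\sqrt a=o(\nu)$, $\nu^2\ell$ is bounded, and $\sigma_\pm/(\nu b_\pm)\to1$.

Let $k$ converge within a small closed complex disc centered on a positive value. Take solutions whose coefficients $(\alpha_\pm,\beta_\pm,w_\pm)$ converge. We first show that

$$
Y^2=\int_I\big(|Ah|^2+4\phi^2|h|^2\big)dx+\sum_\pm\frac{\sigma^2|h|^2}{b}
$$

tends to zero. Quantities in such sums are evaluated at the edges.

The edge values obey $|h_\pm|=o(1)\,Y$. In case (i) this holds because $b/\sigma^2\to0$. In case (ii), the function $h/\phi$ has modulus at most $Y/(2\sqrt\Gamma)$ somewhere in $I$. By the Cauchy–Schwarz inequality it varies by at most $\sqrt\ell\,Y$, so $|h_\pm|\le\sigma(\sqrt\ell+\Gamma^{-1/2})Y$. In both cases we also have

$$
\int_I\phi|h|\,dx\le\sqrt{a/2}\;Y=o(\nu)\,Y . \tag{11}
$$

Inside the well put $\theta=f/\phi$ and $J=\phi^2\partial_x\theta$. The first of Eqs. (5) becomes $\partial_xJ=-\omega\phi h$, and Eqs. (7) and (8) give

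$$
\theta(\pm a)=\frac{\omega M-2P+2bP'}{\sigma},\qquad
J(\pm a)=\pm\frac{\omega\sigma}{2b}(h-\omega P). \tag{12}
$$

It follows from Eqs. (11) and (12) that $\sup_I|J|=O(\nu)(1+Y)$. Since $\theta$ varies by at most $\ell\sup_I|J|$, we get $\sup_I|\theta|=O(1/\nu)(1+Y)$.

Now integrate the second of Eqs. (6) over $I$ and insert the last form of Eq. (8). This gives

$$
Y^2=\omega\int_I\bar h\phi\,\theta\,dx+\omega\sum_\pm\bar h\Big(P'-\frac Pb\Big)\le o(1)\,Y(1+Y).
$$

Hence $Y\to0$, and consequently

$$
h_\pm\to0,\qquad \sup_I|J-J(a)|=o(\nu),\qquad \theta(a)-\theta(-a)=\ell J(a)+o(1/\nu). \tag{13}
$$

*Case (i).* At the edges $\chi=(h-\omega P)/2b\to0$ and $M=(M'-\chi)/b\to0$. By Eq. (12), $\theta(\pm a)\to2P'_\pm$ and $J(\pm a)\to\mp\omega^2P_\pm/2$. The limiting coefficients therefore obey

$$
M_\pm=0,\qquad P_++P_-=0,\qquad 4(P'_+-P'_-)=-\lambda\omega^2P_+ .
$$

These conditions are reflection symmetric even when $V$ is not. The first gives $w=y$, so that $P=2y$ and $P'=z-qy$. The even part then has $y=0$, and the odd part has $z=Xy$ with $X=q-\lambda\omega^2/4$. Equation (9) yields

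$$
S_e=-B^2,\qquad S_o=-B^2\,\frac{X+ik}{X-ik},\qquad t=-B^2\,\frac{k}{k+iX}. \tag{14}
$$

*Case (ii).* Here $b\to1$, so the limiting edge values are those of the free waves (10), with $A=\partial_\xi+1$. Equation (13) becomes

$$
h_\pm=0,\qquad f_+=f_-,\qquad (Af)_++(Af)_-=0 .
$$

Thus $v=u$ at the edges. The odd part has $u=0$ there. The even part has $u'+u+(1-q)v=0$, that is, $u'=(q-2)u$. We find

$$
S_e=\frac{k-i(q-2)}{k+i(q-2)},\qquad S_o=-1,\qquad t=\frac{k}{k+i(q-2)} . \tag{15}
$$

It remains to pass from solutions to matrices. If the disc is small enough, the limiting conditions determine $(\beta_\pm,w_\pm)$ uniquely from $\alpha_\pm$. Far enough along the sequence, all solutions must then obey $|(\beta,w)|\le C|\alpha|$ throughout the disc. Otherwise we could normalize their coefficients and extract a nonzero limit with $\alpha_\pm=0$.

The matching equations are therefore invertible, and $S$ is analytic and uniformly bounded on the disc. Every subsequential limit is given by Eq. (14) or (15), so the convergence is uniform. By Cauchy's formula, **$dS/dk$ converges as well**.

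### C. Transmission coefficient

We now verify the two sets of conditions for wells of fixed width. For this purpose we return to a fixed unit of length. The quantities $a,\sigma,\ell,\Gamma$ of Sec. III B then become $\kappa a$, $\sigma/\kappa$, $\kappa^3\ell$ and $\Gamma/\kappa^3$. We keep the notation $k=\sqrt{E/|\mu|}$.

*A filled well.* Fix any $V$ and let $\kappa\to0$. The tails decrease outward, so $\phi$ has its maximum in $I$. By Eq. (4) with $\epsilon=\epsilon_0$, $\phi$ is bounded above and below on $I$ by positive constants independent of $\kappa$. Each tail contributes $\sqrt{\kappa^2+\sigma^2}-\kappa\le\sigma$ to $\int\phi^2$, so the atom number stays finite. For a delta well this maximal filling is discussed in Ref. [15].

We have $\kappa a\to0$, $\sigma_\pm/\kappa\to\infty$ and $\kappa^3\ell\to0$, which is case (i) with $\lambda=0$. Thus, **for every well**,

$$
t\to-\Big(\frac{k+i}{k-i}\Big)^2\frac{k}{k+i\sqrt{k^2+2}},\qquad
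|T|^2\to\frac{E}{2(E+|\mu|)} . \tag{16}
$$

*A well with walls.* Fix $0<d<a$. On $|x|<d$ let $V$ be any fixed even bounded function whose lowest level $\epsilon_D$ between hard walls at $\pm d$ is negative. A square well deeper than $\pi^2/4d^2$ is an example. On $d<|x|<a$ let $V=H$. We let $H\to\infty$ and choose the filling by

$$
\kappa=e^{-4\eta/5},\qquad \eta=(a-d)\sqrt H . \tag{17}
$$

The positive constants $C_i$ below do not depend on $H$.

For $|x|>d$ the function $\phi$ is convex and decays, so it decreases outward and has its maximum in $[-d,d]$. By Eq. (4) with $\epsilon=\epsilon_D$, this maximum is bounded above and below, and $\Lambda^2=H+O(1)$.

On $[-d,d]$ the coefficient in Eq. (3) is bounded. Gronwall's inequality then gives $\max\phi\le C_1(\phi+|\phi'|)\le C_1(1+\Lambda)\phi$ at each point of this interval. Hence $\phi\ge C_2/\sqrt H$ there.

Inside a wall, $|\phi'|\le\Lambda\phi$ gives $\sigma\ge\phi(d)e^{-\Lambda(a-d)}$. Also, $\phi''\ge H\phi$ and $\phi'(a)<0$ give $\phi(d)\ge\sigma\cosh\eta$. Together,

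$$
C_3H^{-1/2}e^{-\eta}\le\sigma\le C_4e^{-\eta}.
$$

For large $H$ it follows that $\phi\ge\sigma$ on $I$, so $\sigma^2\ell\le2a$. Moreover $\Gamma\ge C_5/H^2$. With Eq. (17),

$$
\frac\sigma\kappa=O(e^{-\eta/5}),\qquad
\frac{\kappa^3a}{\sigma^2}=O(He^{-2\eta/5}),\qquad
\kappa\sigma^2\Big(\ell+\frac1\Gamma\Big)\to0 .
$$

These are the conditions of case (ii), so Eq. (15) applies. The fraction of condensate atoms outside $I$ is $O(H\sigma)$ and tends to zero. The mean field outside $I$ also vanishes relative to $|\mu|$.

For an even potential, unitarity makes $ir/t$ real. By Eq. (15) it converges locally uniformly to $(q-2)/k$, which changes sign at $k=\sqrt2$. For all large $H$, therefore, $r$ has an exact zero nearby:

$$
|T(E_H)|=1\quad\text{at energies with}\quad E_H/|\mu|\to2 . \tag{18}
$$

## IV. Time dependent scattering

### A. Wavepacket delays

We use the units $\kappa=1$ again, so that $v_g=2k$. The delays of wavepackets of narrow bandwidth are given by the Wigner–Smith matrix $Q=-iS^\dagger dS/dE$ [16]. Where $t\ne0$ we have $\det S=-t/\bar t$, and the transmission time is

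$$
\tau=\Delta t+\frac{2a}{v_g}=\frac{d\arg t}{dE}=\tfrac12\operatorname{tr}Q .
$$

For an even well the eigenvalues of $Q$ are the times $\tau_e$ and $\tau_o$ of Ref. [3].

Fix a unit vector $\boldsymbol\alpha=(\alpha_-,\alpha_+)^T$ and write $\langle Q\rangle=\boldsymbol\alpha^\dagger Q\boldsymbol\alpha$. Let a dot denote $\partial_\omega$ at fixed $\boldsymbol\alpha$. Differentiating Eq. (5) gives

$$
\big(\dot f\bar f'-\dot f'\bar f+\dot h\bar h'-\dot h'\bar h\big)'=2\operatorname{Re}\bar fh .
$$

We integrate this over $|x|<a+L$ and evaluate the boundary terms with Eq. (10):

$$
\int_{|x|<a+L}\operatorname{Re}\bar fh\,dx=2L+v_g\langle Q\rangle+\operatorname{Re}\big(\text{const}\cdot e^{2ikL}\big)+o(1). \tag{19}
$$

Every $L$-dependent expression below has the same form: a linear term, a constant, an oscillation and a vanishing remainder. We write FP for the constant, which is uniquely defined.

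Although the norm inside the well has no definite sign, the quantity

$$
\mathcal E=\tfrac12\int_I\big(|Af|^2+|Ah|^2+4\phi^2|h|^2\big)dx
$$

is nonnegative. It is the interior part of the excitation energy, and it will play the role of the stored energy in Foster's theorem for lossless networks [17].

We use the average of the two identities (6) inside the well, and the first identity alone in the tails. Equation (19) becomes

$$
v_g\langle Q\rangle=\frac{\mathcal E}{\omega}+\omega\sum_\pm G, \tag{20}
$$

where on each side

$$
\omega^2G=\mathrm{FP}\Big[\int_0^L|Af|^2d\xi-\operatorname{Re}(\bar fAf)_{\xi=L}\Big]
+\tfrac12\operatorname{Re}\big(\bar fAf-\bar hAh\big)_{\xi=0}. \tag{21}
$$

The real and imaginary parts of a solution contribute additively to $G$, so we evaluate it for a real solution. Let $\rho^2=y^2+z^2/k^2$ be the squared amplitude of $p$. We have $Af=\omega\chi$ and $\chi^2=M'^2+M^2-(cM^2)'$. Elementary integration gives

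$$
\mathrm{FP}\int_0^L(p'^2+p^2)\,d\xi=\frac{1-k^2}{2k^2}\,yz,\qquad
\int_0^\infty(p'\tilde p'+p\tilde p)\,d\xi=\frac w2(qy-z).
$$

With $P$, $M$ and $h$ now denoting edge values, this yields

$$
\mathrm{FP}\int_0^L\chi^2d\xi=\frac{1-k^2}{2k^2}\,yz+\frac{q^2+1}{2q}w^2-w(qy-z)+bM^2-\frac{\rho^2}{2}. \tag{22}
$$

At large $\xi$, $f\simeq(k^2-1)p+2p'$ and $Af\simeq\omega(p'-p)$. Hence $\mathrm{FP}\,(fAf)_{\xi=L}=\omega^2\rho^2/2$.

At the edge, Eqs. (7) and (8) give

$$
fAf-hAh=\omega^2\big[MM'-PP'+b(P^2-M^2)\big]+\frac{\sigma^2}{b}\big(h^2-\omega^2P^2\big),
$$

where $MM'-PP'=2w(qy-z)$.

When the three contributions are inserted in Eq. (21), the terms in $w(qy-z)$ cancel. Using $\sigma^2=b^2-1$, we obtain

$$
G=-\rho^2+\frac{1-k^2}{2k^2}\,yz+\frac{q^2+1}{2q}w^2+\frac{bM^2}{2}+\frac{P^2}{2b}+\frac{\sigma^2h^2}{2b\omega^2}.
$$

Since $MP=y^2-w^2$, all dependence on $w$ and $b$ can be collected into squares:

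$$
G=-\frac{z^2}{k^2}+\frac{1-k^2}{2k^2}\,yz+\frac{(q-1)^2}{2q}w^2+\frac{(bM-P)^2}{2b}+\frac{\sigma^2h^2}{2b\omega^2}.
$$

For a complex solution, Eq. (9) turns the first two terms into

$$
-\frac{|z|^2}{k^2}+\frac{1-k^2}{2k^2}\operatorname{Re}\bar yz
=-\frac{|\alpha|^2+|\beta|^2}{\omega^2}+\frac{1}{k\omega}\operatorname{Im}\frac{\bar\alpha\beta}{B}.
$$

Summing over the two sides in Eq. (20), we arrive at the exact identity

$$
v_g\langle Q\rangle=-\frac{2}{\omega}+\frac1k\operatorname{Im}\frac{\boldsymbol\alpha^\dagger S\boldsymbol\alpha}{B}+\mathcal D, \tag{23}
$$

$$
\mathcal D=\frac{\mathcal E}{\omega}+\sum_\pm\left[\frac{\omega(q-1)^2}{2q}|w|^2+\frac{\omega}{2b}|bM-P|^2+\frac{\sigma^2|h|^2}{2b\omega}\right]\ \ge\ 0 .
$$

### B. Transmission times

*The lower bound.* We have $|B|=1$ and $|\boldsymbol\alpha^\dagger S\boldsymbol\alpha|\le1$. By Eq. (23), every eigenvalue of $v_gQ$ is at least $-2/\omega-1/k\ge-2/k$. In physical units, every eigenvalue of $Q$ is at least $-\hbar/E$.

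For $\boldsymbol\alpha=(1,0)^T$ and $(0,1)^T$ we have $|\boldsymbol\alpha^\dagger S\boldsymbol\alpha|=|R|$. Averaging Eq. (23) over these two vectors gives

$$
v_g\tau\ge-\frac{|R|}{k}-\frac{2}{1+k^2}.
$$

Since $E\tau/\hbar=kv_g\tau/2$, **this proves Eq. (2)**.

*The filled well.* Sec. III B allows us to differentiate the limit (16). We use $d\arg B/dk=-2/\omega$ and $d\arg(k+iq)/dk=-1/(q\omega)$. For every well, as $\mu\to0$ at fixed $k^2=E/|\mu|$,

$$
\frac{E\tau}{\hbar}\ \to\ -\frac{2k}{1+k^2}\left(1-\frac{1}{4\sqrt{k^2+2}}\right)<0 . \tag{24}
$$

The convergence is uniform on compact intervals of $k>0$. Negative transmission times thus occur in every well, whatever its shape, once it is nearly full.

At $E=|\mu|$ a quarter of the atoms are transmitted, and $\tau\approx-0.86\,\hbar/E$. The single-particle bound (1) at this transmission is $-0.43\,\hbar/E$. In a symmetric well, Eq. (14) also gives $E\tau_e/\hbar\to-1$ at this energy. Every symmetric well, including that of Ref. [3], therefore saturates the eigenvalue bound in this limit.

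*Optimality.* The bound $-\hbar/E$ is also optimal for $\tau$ itself. Given $\lambda>0$ and a small $a$, choose a smooth, even, positive $\phi$ that equals $1/\sinh|x|$ for $|x|\ge a$. Give it a dip inside $I$ such that $\ell=\lambda$. Then $V=\phi''/\phi-2\phi^2-1$ is smooth, vanishes outside $I$, and has $\phi$ as its ground state.

As $a\to0$ this is case (i), and Eq. (14) at $k=1$ gives

$$
\frac{E\tau}{\hbar}\ \to\ -1+\frac{\lambda+2/\sqrt3}{2\,[\,1+(\lambda-\sqrt3)^2\,]} .
$$

Taking $\lambda$ large shows that

$$
\inf\frac{E\tau}{\hbar}=-1 . \tag{25}
$$

The transmission probability becomes small as the infimum is approached, as Eq. (2) requires. By rescaling, these wells can be given any prescribed physical width.

*Perfect transmission.* For the well with walls, differentiation of Eq. (15) gives

$$
v_g\tau\ \to\ -\frac{2(q-1)}{q\,[\,k^2+(q-2)^2\,]}<0 .
$$

At the energies (18) we have $q\to2$ and $v_g\tau\to-1/2$. In physical units,

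$$
|T(E_H)|=1,\qquad \frac{E_H\,\tau(E_H)}{\hbar}\ \to\ -\frac1{\sqrt8}. \tag{26}
$$

Thus **for all sufficiently high finite walls, the atom is transmitted with certainty and with a negative transmission time**. Since $|T|^2$ has a maximum at $E_H$, the velocity filtering discussed in Ref. [3] is absent to first order in the detuning.

The origin of this advance can be read from Eq. (19). In the limit, the interior contributes nothing, by Eq. (11), and $|u|=1$ outside as for free motion. The dense condensate forces $v=u$ at the edges. This creates a hole amplitude $|v|=e^{-2\xi}$ on each side, reaching far beyond the well. Its negative norm, $-2\int_0^\infty e^{-4\xi}d\xi=-1/2$, accounts for all of $v_g\tau$. The square well model of Ref. [3] sets $v=0$ outside the well and so omits this term.

A related phenomenon in optics is the advance of light pulses in transparent media with gain [18]. Here the medium is in its ground state and the scattering is unitary. Attractive solitons are also transparent and advance a wave relative to free motion [14], but only over a distance comparable to their own width. In Eq. (26) the advance $1/(2\kappa)$ is arbitrarily large compared with the interval that holds almost all of the atoms.

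### C. Comparison with single-particle scattering

Equation (1) assumes that there is no potential outside $I$. We finally show that the mean field of the tails cannot explain its violation.

Consider a distinguishable atom of the same mass in the potential $V+\gamma gn_0$, with $\gamma\ge0$. Equal interaction strengths correspond to $\gamma=1$. The Hartree–Fock approximation, in which $v$ is dropped, corresponds to $\gamma=2$. For the wavefunction $\psi$, the calculation leading to Eq. (19) gives $v_g\langle Q\rangle=\mathrm{FP}\int|\psi|^2$.

For $\gamma=1$ the equation is $A^\dagger A\psi=\omega\psi$. In the tails it is solved by $\psi=p'-cp$, where now

$$
p=-\frac{\alpha e^{-ik\xi}}{1+ik}-\frac{\beta e^{ik\xi}}{1-ik}.
$$

Equation (22) with $w=0$ then gives

$$
v_g\langle Q\rangle=-\frac1k\operatorname{Im}\boldsymbol\alpha^\dagger S\boldsymbol\alpha+\int_I|\psi|^2dx+\sum_\pm(b-1)|y|^2 .
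$$

The last two terms are nonnegative. Such an atom therefore obeys Eq. (1), tails included.

For general $\gamma\ge0$, the potential in a tail is $W=\sum_{j\ge1}W_j\zeta^j$, with $\zeta=e^{-2(\xi+\xi_\pm)}$ and $W_j=8\gamma j$. The outgoing solution is $e^{ik\xi}$ times a power series in $\zeta$. The series converges for $|\zeta|<1$, since the nearest other singular point of the equation is $\zeta=1$.

The density $\varrho=\sum_n\varrho_n\zeta^n$ of this solution, with $\varrho_0=1$, obeys $\varrho'''=4(W-k^2)\varrho'+2W'\varrho$. Comparing coefficients,

$$
2n(n^2+k^2)\varrho_n=\sum_{j=1}^n(2n-j)W_j\,\varrho_{n-j}.
$$

All $\varrho_n$ are nonnegative, so $\varrho\ge1$.

At perfect transmission the wave is purely incoming on one side and purely outgoing on the other. Hence $|\psi|^2=\varrho$ on both sides, and

$$
v_g\tau=\int_I|\psi|^2dx+\sum_\pm\int_0^\infty(\varrho-1)\,d\xi>0 .
$$

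No such mean-field model can reproduce Eq. (26). The hole amplitude is essential.

## V. Conclusion

For a repulsive ground-state condensate in a well of finite range, the transmission time is bounded below by $-\hbar/E$, and this bound is optimal. The negative times found numerically in Ref. [3] occur in every nearly filled well, where they follow the universal law (24). With walls they persist at perfect transmission. Because both cases violate the single-particle bound, a condensate does produce a many-body advance in addition to the ordinary one. Any measurement in conflict with Eq. (1) would be a signature of it.

All statements concern the Bogoliubov equations, that is, large atom number $N$ at fixed $gN$, with that limit taken before $\mu\to0$. Equations (2) and (23) hold for all parameters, whereas Eqs. (16), (24) and (26) describe low energies, and the choice (17) is not optimized for an experiment. The advance never exceeds $\hbar/E$, which is less than the duration of a wavepacket of narrow bandwidth. At perfect transmission we have shown that the supremum of $-E\tau/\hbar$ lies between $1/\sqrt8$ and $1/2$. Its exact value remains open.
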